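\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[teo]{Definition}
\newtheorem{nota}[teo]{Remark}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\IDer}{IDer}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Id}{Id}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\title{On rings of differential operators generated by\\ Hasse--Schmidt derivations}
\author{Claude}
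\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In every prime characteristic, we construct a normal Cohen--Macaulay variety whose ring of differential operators is generated by Hasse--Schmidt derivations, but whose module of derivations is not projective. Thus the hypothesis of Nakai's conjecture does not even imply that of the Zariski--Lipman conjecture. We also prove that, for normal $\Q$-Gorenstein varieties, generation at the level of symbols does imply projectivity.

\bigskip
\noindent Keywords: Hasse--Schmidt derivation, differential operator, Nakai's conjecture, divisorial ideal.

\noindent {\sc MSC: 13N10, 13N15, 13A35, 14F10.}
\end{abstract}

\section*{Introduction}

Let $A$ be an algebra of finite type over a perfect field $k$, and let $\DD_{A/k}$ be its ring of differential operators. The elements of $A$ and the components of its Hasse--Schmidt derivations of infinite length generate a subring $\HH_{A/k}\subset\DD_{A/k}$. The two rings coincide when $A$ is smooth. Nakai's conjecture is the converse statement. It was first raised in characteristic zero, where $\HH_{A/k}$ is generated by $A$ and its derivations, and there it holds for curves \cite{MV}. Its version in characteristic $p$ goes back to Ishibashi \cite{Ish}. Traves \cite{Tr} proved it, in any characteristic, for varieties with smooth normalization.

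The equality $\HH_{A/k}=\DD_{A/k}$ has a sufficient condition that involves only derivations. The algebra $A$ is called \emph{HS-smooth} \cite{Na20} if $\Der_k(A)$ is projective and equal to the module $\IDer_k(A)$ of integrable derivations. Narv\'aez Macarro \cite{Na09} defined a map of graded algebras
$$\vartheta:\Gamma_A\IDer_k(A)\longrightarrow\gr\DD_{A/k},$$
which he and Tirado Hern\'andez showed to be a map of Poisson algebras \cite{NT}. He proved that $\vartheta$ is bijective when $A$ is HS-smooth. Hence
$$\text{smooth}\ \Longrightarrow\ \text{HS-smooth}\ \Longrightarrow\ \vartheta\text{ surjective}\ \Longrightarrow\ \HH_{A/k}=\DD_{A/k}.$$
In characteristic zero this recovers the result of Becker \cite{Be} and Rego \cite{Re} that Nakai's conjecture implies the Zariski--Lipman conjecture. In particular, a singular complex surface with free tangent sheaf, as announced in \cite{OAI}, contradicts Nakai's conjecture too.

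This leaves the question of what the equality $\HH_{A/k}=\DD_{A/k}$ does characterize. For normal algebras the natural candidate is HS-smoothness, which would reduce Nakai's problem to a problem about derivations. We show that no such reduction is possible in characteristic $p$.

\medskip
\noindent{\bf Theorem.} {\em Over every perfect field $k$ of characteristic $p>0$ there is a normal, Cohen--Macaulay, positively graded domain $A$, of finite type and of dimension $5$, such that:
\begin{enumerate}
\item[\rm(a)] $\HH_{A/k}=\DD_{A/k}$, and every $k$-derivation of $A$ is integrable;
\item[\rm(b)] $\Der_k(A)$ is not projective, $\DD_{A/k}$ is not a flat left $A$-module, and $A$ is $\Q$-Gorenstein but not Gorenstein;
\item[\rm(c)] $\vartheta$ is not surjective.
\end{enumerate}}
\medskip

We also prove that a normal $\Q$-Gorenstein algebra with $\vartheta$ surjective is HS-smooth. So, in this class and in characteristic $p$, the second implication above can be reversed and the third cannot. We do not decide whether the third can be reversed for Gorenstein algebras, and our method gives nothing in characteristic zero.

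The idea is easiest to see for $p=2$. Take a normal HS-smooth domain $B$ and a non-invertible divisorial ideal $\fa=(a_1,\dots,a_r)$. In the polynomial ring $B[w_1,\dots,w_r]$, put $z_l=w_l^2$ and $u=\sum a_lw_l$, and consider the subalgebra
$$A=B[z]\oplus\fa^{-1}[z]\,u .$$
Its derivations include the multiples of $\partial/\partial u$ by elements of $\fa A+Au$, and these form a direct summand which is not projective. On the other hand,
$$\End_{B[z]}(A)=\begin{pmatrix}B[z]&\fa[z]\\ \fa^{-1}[z]&B[z]\end{pmatrix}.$$
This ring is generated by $A$ and by the integrable derivations $u\,\partial/\partial u$ and $a_l\,\partial/\partial u=\partial/\partial w_l$. The even components of the translations $w_l\mapsto w_l+t$ give all divided partial derivatives in the $z_l$. The remaining operators come from $B$, provided its Hasse--Schmidt derivations lift to $A$. Geometrically, we divide a constant vector group by a varying subgroup of its Frobenius kernel. This device is borrowed from Moret-Bailly's families of abelian surfaces \cite{MB}.

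The construction needs a singular HS-smooth algebra $B$ as input, and we produce one from the cone over a plane curve of degree divisible by $p$. Cones of this kind are known to be a source of free tangent sheaves; see for instance \cite[Example 4.2]{Gr}. Our $B$ already contradicts Nakai's conjecture, but it does so through HS-smoothness, whereas $A$ does not.

The paper is organized as follows.

Section 1 fixes notation and states the result of \cite{Na09} that we use.

In Section 2 we attach an algebra $A$ to a divisorial ideal and compute its relative derivations.

Section 3 contains the main results: a general criterion for $\HH_{A/k}=\DD_{A/k}$ (Theorem \ref{general}) and the explicit examples (Theorem \ref{main}).

In Section 4 we study the surjectivity of $\vartheta$ (Theorem \ref{graded}) and deduce (c).

\section{Preliminaries and notations}

From now on $k$ is a perfect field of characteristic $p>0$. Let $R$ be a commutative $k$-algebra.

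\begin{Def}
A \emph{Hasse--Schmidt derivation}, or HS-derivation, of $R$ is a sequence $D=(D_0=\Id,D_1,D_2,\dots)$ of $k$-linear endomorphisms of $R$ such that $\Phi_D=\sum_iD_it^i:R\to R[[t]]$ is a ring homomorphism. The derivation $D_1$ is then called \emph{integrable}, and $D$ is an \emph{integral} of it.
\end{Def}

All our HS-derivations have infinite length, and we often specify them by giving $\Phi_D$. The component $D_i$ is a differential operator of order $\le i$. Both HS-derivations and differential operators extend uniquely to rings of fractions. We write $\sigma_i$ for the symbol of order $i$, and $\gamma_i$ for the divided powers in the divided power algebra $\Gamma_RM$ of a module $M$.

\begin{teo}[Narv\'aez Macarro \cite{Na09}]\label{narvaez}
There is a map of graded $R$-algebras $\vartheta:\Gamma_R\IDer_k(R)\to\gr\DD_{R/k}$ with $\vartheta(\gamma_i(D_1))=\sigma_i(D_i)$ for every HS-derivation $D$. It is an isomorphism if $R$ is HS-smooth, that is, if $\Der_k(R)$ is projective of finite rank and equal to $\IDer_k(R)$.
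\end{teo}

Lifting the standard basis of a divided power algebra gives the following.

\begin{cor}\label{basis}
Suppose that $\Der_k(R)$ has a basis $\delta_1,\dots,\delta_n$ with integrals $D^1,\dots,D^n$. Then the operators $D^1_{\alpha_1}\cdots D^n_{\alpha_n}$, $\alpha\in\N^n$, form a basis of the left $R$-module $\DD_{R/k}$.
\end{cor}

Let now $R$ be a normal domain of finite type over $k$. For a non-zero fractional ideal $\fa$ and $j\in\Z$, we put $\fa^{(j)}=\bigcap_\fp(\fa R_\fp)^j$, where $\fp$ runs over the primes of height one. The ideal $\fa$ is \emph{divisorial} if $\fa=\fa^{(1)}$, or equivalently if it is a reflexive module. One has $(\fa^{(i)}:\fa^{(j)})=\fa^{(i-j)}$.

The canonical module $\omega_R$ is the dual of $\bigwedge^{\dim R}\Der_k(R)$. It is invertible when $R$ is Gorenstein. We call $R$ \emph{$\Q$-Gorenstein} if some positive reflexive power of $\omega_R$ is invertible.

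\section{The algebra attached to a divisorial ideal}

In this section $B$ is a normal domain of finite type over $k$, with fraction field $K$, and $\fa\subset K$ is a divisorial fractional ideal with generators $a_1,\dots,a_r$. Let $w=(w_1,\dots,w_r)$ be variables, and put
$$z_l=w_l^p,\qquad u=a_1w_1+\dots+a_rw_r .$$
Then $u^p=\sum a_l^pz_l$, and the subring $K[z,u]\subset K[w]$ is free over $K[z]$ with basis $1,u,\dots,u^{p-1}$.

\begin{Def}\label{defA}
We set $A=B[w]\cap K[z,u]$, and for $j\in\Z$ we set
$$M_j=\bigoplus_{i=0}^{p-1}\fa^{(j-i)}[z]\,u^i\ \subset K[z,u].$$
For a prime $\fp$ of $B$ we write $A_\fp=A\otimes_BB_\fp$.
\end{Def}

\begin{lem}\label{structure}
The following properties hold.
\begin{enumerate}
\item[\rm(i)] $A=M_0$. It is a normal domain, finite over $B[z]$, and it is Cohen--Macaulay if $\dim B=2$.
\item[\rm(ii)] Let $\fp\subset B$ have height $\le1$, and number the generators so that $\fa B_\fp=a_1B_\fp$. Then $A_\fp=B_\fp[u/a_1,z_2,\dots,z_r]$ is a polynomial ring in $r$ variables over $B_\fp$.
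\item[\rm(iii)] $M_j=\bigcap_\fp(\fa B_\fp)^jA_\fp$, where $\fp$ runs over the primes of $B$ of height one. It is a divisorial ideal of $A$, and it is invertible if and only if $\fa^{(j)}$ is invertible.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The monomials $w^\gamma$ with $|\gamma|<p$ are part of a basis of $B[w]$ over $B[z]$. For $i<p$, each $a^\gamma w^\gamma$ with $|\gamma|=i$ occurs in $u^i$ with a multinomial coefficient prime to $p$. So an element $\sum_{i<p}g_iu^i$, with $g_i\in K[z]$, lies in $B[w]$ if and only if $g_i\fa^i\subset B[z]$ for all $i$. This means $g_i\in\fa^{(-i)}[z]$. Hence $A=M_0$, which is finite over $B[z]$.

If $\dim B=2$, the reflexive modules $\fa^{(-i)}$ are maximal Cohen--Macaulay over $B$. Then $A$ is maximal Cohen--Macaulay over $B[z]$, and so it is a Cohen--Macaulay ring. Normality follows from (ii) for $\fp=(0)$, which shows that $A$ is the intersection of two normal subrings of $K(w)$.

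(ii) We have $A_\fp=\bigoplus_{i<p}B_\fp[z](u/a_1)^i$ and $z_1=(u/a_1)^p-\sum_{l>1}(a_l/a_1)^pz_l$. So the $r$ given elements generate $A_\fp$. They are algebraically independent because $A_\fp$ has transcendence degree $r$ over $B_\fp$.

(iii) The formula follows by comparing coefficients of the monomials $z^\beta u^i$. The extensions $B[z]\subset A\subset B[w]$ are finite and purely inseparable. So every prime of height one of $A$ or of $B[w]$ lies over a prime of $B$ of height $\le1$. The formula then shows that $M_j$ is divisorial.

If $\fa^{(j)}$ is invertible, so is $M_j=\fa^{(j)}A$. Conversely, suppose that $M_j$ is invertible. Then $M_jB[w]$ is invertible and agrees in codimension one with the divisorial ideal $\fa^{(j)}[w]$, so the two are equal. Reducing modulo $(w)$ shows that $\fa^{(j)}$ is projective.
\end{proof}

Let $\partial$ be the $K[z]$-linear derivation of $K[z,u]$ with $\partial(u)=1$. For $c\in K[z,u]^r$ with $\sum a_l^pc_l=0$, let $\eta_c$ be the $K$-derivation with $\eta_c(u)=0$ and $\eta_c(z_l)=c_l$. The ring $K[z,u]$ is defined by the single relation $u^p=\sum a_l^pz_l$. So these derivations exist, and every $K$-derivation of $K[z,u]$ is uniquely of the form $b\partial+\eta_c$.

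An HS-derivation of $K[w]$ whose components preserve both $B[w]$ and $K[z,u]$ restricts to an HS-derivation of $A$. This applies to the following $K$-linear ones.
\begin{itemize}
\item The translation $T^l$ of the variable $w_l$ by $t$. It sends $z_l$ to $z_l+t^p$ and $u$ to $u+a_lt$, and it fixes the other $z$'s. Its first component is $a_l\partial$.
\item The homothety $w\mapsto(1+t)w$. It sends $z$ to $(1+t^p)z$ and $u$ to $(1+t)u$. Its first component is $u\partial$.
\end{itemize}

\begin{prop}\label{relder}
Put $Z=\{c\in A^r\mid\sum a_l^pc_l=0\}$. Then
$$\Der_B(A)=M_1\partial\oplus\{\eta_c\mid c\in Z\},$$
and all these derivations are integrable.
\end{prop}

\begin{proof}
By Lemma \ref{structure} (ii), $b\partial+\eta_c$ preserves $A_\fp$ if and only if $b\in\fa A_\fp$ and $c\in A_\fp^r$. The decomposition now follows from Lemma \ref{structure} (iii).

From the definition of $M_1$ we get $M_1=\fa A+Au$. So $M_1\partial$ is generated by the integrable derivations $a_l\partial$ and $u\partial$. For $c\in Z$, the assignment $u\mapsto u$, $z\mapsto z+tc$ defines a $K$-algebra map $K[z,u]\to K[z,u][t]$. It sends each $\fa^{(-i)}[z]u^i$ into $A[t]$, and so it gives an integral of $\eta_c$.
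\end{proof}

\section{Main results}

We keep the notation of Section 2 and begin with the $B$-linear differential operators. They have arbitrarily large order, but only the first $p-1$ powers of $\fa$ are needed to generate them.

\begin{prop}\label{relative}
If $\fa^{(j)}=\fa^j$ for $1\le j\le p-1$, then $\DD_{A/B}\subset\HH_{A/k}$.
\end{prop}

\begin{proof}
For $0\le i,j<p$, let $e_{ij}$ be the $K[z]$-linear endomorphism of $K[z,u]$ which sends $u^j$ to $u^i$ and kills the other elements of the basis $1,\dots,u^{p-1}$. For $\beta\in\N^r$, let $\partial_z^{(\beta)}$ act on $K[z,u]$ by applying the usual divided partial derivative of $K[z]$ to each coordinate in this basis.

Let $P\in\DD_{A/B}$. In particular $P$ is a differential operator on the $B[z]$-module $A$. Its matrix entries are therefore $B$-linear differential operators $\fa^{(-j)}[z]\to\fa^{(-i)}[z]$. After tensoring with $K$, such an entry is a finite sum $\sum_\beta g_\beta\partial_z^{(\beta)}$ with $g_\beta\in K[z]$. Evaluating on $\fa^{(-j)}z^\beta$ and using induction on $|\beta|$, we get $g_\beta\fa^{(-j)}\subset\fa^{(-i)}[z]$, that is, $g_\beta\in\fa^{(j-i)}[z]$. Hence
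\begin{equation}\label{blocks}
\DD_{A/B}\subset\bigoplus_{\beta}\ \bigoplus_{i,j}\ \fa^{(j-i)}[z]\,e_{ij}\,\partial_z^{(\beta)}
=\bigoplus_\beta\End_{B[z]}(A)\,\partial_z^{(\beta)} .
\end{equation}
We show that the right-hand side lies in $\HH_{A/k}$.

The translation $T^l$ sends $g(z)u^j$ to $g(z_1,\dots,z_l+t^p,\dots,z_r)(u+a_lt)^j$. Since $j<p$, only the constant term of the second factor contributes to the coefficient of a power of $t^p$. So
$$\partial_z^{(\beta)}=T^1_{p\beta_1}\cdots T^r_{p\beta_r}\in\HH_{A/k}.$$

The integrable derivation $u\partial$ acts on $K[z]u^j$ as multiplication by $j$. So
$$e_{jj}=1-(u\partial-j)^{p-1}\in\HH_{A/k}.$$

Suppose $i\ge j$ and $c\in\fa^{(j-i)}$. Then $cu^{i-j}\in A$, and $ce_{ij}=(cu^{i-j})\,e_{jj}\in\HH_{A/k}$.

Suppose $i<j$ and put $h=j-i$. By hypothesis $\fa^{(h)}$ is generated by the products $a_{l_1}\cdots a_{l_h}$. We have
$$(a_{l_1}\partial)\cdots(a_{l_h}\partial)\,e_{jj}=\frac{j!}{i!}\,a_{l_1}\cdots a_{l_h}\,e_{ij},$$
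and $j!/i!$ is prime to $p$. Hence $\fa^{(h)}e_{ij}\subset\HH_{A/k}$.
\end{proof}

All the HS-derivations used in this proof are $B$-linear. So, under the hypothesis of the proposition, the inclusion \eqref{blocks} is an equality.

\begin{Def}
An HS-derivation $D$ of $B$ \emph{preserves the class of $\fa$} if there is a series $\varepsilon\in1+tK[[t]]$ such that $\Phi_D(\fa)\subset\varepsilon\,\fa[[t]]$.
\end{Def}

\begin{lem}\label{lift}
An HS-derivation of $B$ which preserves the class of $\fa$ extends to an HS-derivation of $A$.
\end{lem}

\begin{proof}
Write $\Phi=\Phi_D$, and regard $a=(a_l)$ as a row and $w$ as a column. The series $\varepsilon^{-1}\Phi(a_l)$ has coefficients in $\fa$ and constant term $a_l$. So there is a square matrix $G$ over $B[[t]]$, congruent to the identity modulo $t$, with $\Phi(a)=\varepsilon\,aG$.

Extend $\Phi$ to $K[w]$ by $\Phi(w)=G^{-1}w$. The components of this extension preserve $B[w]$. Moreover $\Phi(u)=\varepsilon u$ and $\Phi(z_l)=\Phi(w_l)^p\in B[z][[t]]$, so they preserve $K[z,u]$ as well.
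\end{proof}

\begin{teo}\label{general}
Let $B$ be a normal domain of finite type over $k$, and let $\fa$ be a divisorial fractional ideal. Assume that:
\begin{enumerate}
\item[\rm(1)] $\Der_k(B)$ has a basis whose elements have integrals preserving the class of $\fa$;
\item[\rm(2)] $\fa^{(j)}=\fa^j$ for $1\le j\le p-1$.
\end{enumerate}
Then the normal domain $A$ of Definition \ref{defA} satisfies
$$\HH_{A/k}=\DD_{A/k},\qquad\IDer_k(A)=\Der_k(A),\qquad\omega_A\simeq M_{p-1}.$$
If moreover $\fa$ is not invertible, then $\Der_k(A)$ is not projective, $\DD_{A/k}$ is not a flat left $A$-module, and $A$ is not Gorenstein.
\end{teo}

\begin{proof}
By Lemma \ref{lift}, the integrals in (1) extend to HS-derivations $D^1,\dots,D^n$ of $A$. Put $\delta_\nu=D^\nu_1$ and $D_\alpha=D^1_{\alpha_1}\cdots D^n_{\alpha_n}$.

Let $\fp\subset B$ have height $\le1$, so that $A_\fp=B_\fp[y_1,\dots,y_r]$ is a polynomial ring. The restrictions of the $\delta_\nu$ form a basis of $\Der_k(B_\fp,A_\fp)=A_\fp\otimes_B\Der_k(B)$. Hence
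$$\partial/\partial y_1,\dots,\partial/\partial y_r,\ \delta_1,\dots,\delta_n$$
is a basis of $\Der_k(A_\fp)$. Its first $r$ elements are integrated by the translations of the $y_l$. Corollary \ref{basis} gives
$$\DD_{A_\fp/k}=\bigoplus_{\alpha\in\N^n}\DD_{A_\fp/B_\fp}\,D_\alpha .$$

Let $P\in\DD_{A/k}$. For each $\fp$ we can write $P$ as a finite sum $\sum P_\alpha D_\alpha$ with $P_\alpha\in\DD_{A_\fp/B_\fp}$. By uniqueness for $\fp=(0)$, the $P_\alpha$ do not depend on $\fp$. So they preserve $\bigcap_\fp A_\fp=A$. The same argument applies to derivations, and we obtain
\begin{equation}\label{split}
\DD_{A/k}=\bigoplus_\alpha\DD_{A/B}\,D_\alpha,\qquad
\Der_k(A)=\Der_B(A)\oplus\bigoplus_{\nu=1}^nA\delta_\nu .
\end{equation}
Proposition \ref{relative} now gives $\HH_{A/k}=\DD_{A/k}$. Proposition \ref{relder} gives $\IDer_k(A)=\Der_k(A)$ and
\begin{equation}\label{der}
\Der_k(A)\simeq M_1\oplus Z\oplus A^n .
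\end{equation}
The map $A^r\to M_p$, $c\mapsto\sum a_l^pc_l$, has kernel $Z$ and is surjective in codimension one. So the reflexive determinant of $Z$ is $M_{-p}$, that of $\Der_k(A)$ is $M_{1-p}$, and $\omega_A\simeq M_{p-1}$.

Assume that $\fa$ is not invertible. Then $\fa^{(p-1)}=\fa^{p-1}$ is not invertible either, since every factor of an invertible product of ideals is invertible. By Lemma \ref{structure} (iii), neither $M_1$ nor $M_{p-1}$ is invertible. So $A$ is not Gorenstein, and $\Der_k(A)$ is not projective by \eqref{der}.

Finally, $\End_{B[z]}(A)$ is a direct summand of the left $A$-module $\DD_{A/k}$, by \eqref{split} and the equality in \eqref{blocks}. With the numbering of Lemma \ref{structure} (ii), the ring $A_\fp$ is obtained from $B_\fp[z]$ by adjoining the $p$-th root $u/a_1$. So $\End_{B_\fp[z]}(A_\fp)=\bigoplus_{j<p}A_\fp(a_1\partial)^j$. Intersecting over $\fp$ gives $\End_{B[z]}(A)=\bigoplus_{j<p}M_j\partial^j$. Thus $\DD_{A/k}$ has the finitely generated non-projective module $M_1$ as a direct summand, and it is not flat.
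\end{proof}

We now exhibit a pair $(B,\fa)$ to which the whole theorem applies. Put
$$m=p+1,\qquad d=3p^2,\qquad f=x_1^d+x_1x_2^{d-1}+x_2x_3^{d-1},\qquad S=k[x_1,x_2,x_3]/(f).$$
Notice that $m$ divides $d-3$. For $j\in\Z$, let $S_{[j]}$ be the sum of the homogeneous pieces of $S$ whose degree is congruent to $j$ modulo $m$. The partial derivatives of $f$ are
$$f_1=x_2^{d-1},\qquad f_2=x_3^{d-1}-x_1x_2^{d-2},\qquad f_3=-x_2x_3^{d-2}.$$
The only common zero of $f,f_1,f_2$ is the origin. So $S$ is a normal domain of dimension two, smooth away from its vertex.

\begin{prop}\label{base}
The ring $B=S_{[0]}$ is a normal domain of dimension two. The fractional ideal $\fa=x_1^{-1}S_{[1]}$ is divisorial and is generated by the $a_l=x_l/x_1$, $l=1,2,3$. The pair $(B,\fa)$ satisfies conditions {\rm(1)} and {\rm(2)} of Theorem \ref{general}. The ideal $\fa$ is not invertible, and $\fa^{(m)}$ is principal.
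\end{prop}

\begin{proof}
The Veronese subring $B$ is normal and $S$ is finite over it. We have
$$S[x_l^{-1}]\simeq B[x_l^{-m}][X]/(X^m-x_l^m),$$
so $S$ is \'etale over $B$ away from the vertex.

\smallskip
\noindent{\bf Step 1: the ideal.} The module $S_{[j]}$ is a direct summand of the normal ring $S$, so it is reflexive over $B$. It is generated by $x_l^j$ where $x_l^m$ is invertible. Therefore $\fa$ is divisorial and $\fa^{(j)}=x_1^{-j}S_{[j]}$ for all $j$. In particular $\fa^{(m)}=x_1^{-m}B$.

For $0\le j<m$, a monomial in $S_{[j]}$ is a monomial of degree $j$ times an element of $B$. So the $a_l$ generate $\fa$, and (2) holds. The three elements $x_l$ are minimal generators of $S_{[1]}$ at the vertex, so $\fa$ is not invertible.

\smallskip
\noindent{\bf Step 2: a basis of derivations.} Consider
$$\theta=x_1\frac{\partial}{\partial x_1}+x_2\frac{\partial}{\partial x_2}+x_3\frac{\partial}{\partial x_3},\qquad
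\delta=x_3^{d-2}\frac{\partial}{\partial x_1}+x_2^{d-2}\frac{\partial}{\partial x_3}.$$
The cross product of their coefficient vectors is
$$(x_1,x_2,x_3)\times(x_3^{d-2},0,x_2^{d-2})=(f_1,f_2,f_3).$$
So both kill $f$, and they form a basis of the tangent sheaf of $S$ away from the vertex. Their degrees $0$ and $d-3$ are divisible by $m$, so they restrict to $B$. By \'etaleness they form a basis of the tangent sheaf of $B$ away from the vertex. Since $\Der_k(B)$ is reflexive, they form a basis of $\Der_k(B)$.

\smallskip
\noindent{\bf Step 3: integrals.} The map $x_l\mapsto(1+t)x_l$ defines an integral of $\theta$ on $S$. For $\delta$, we construct series $X_l=\sum_jv_{lj}t^j\in S[[t]]$ with $f(X_1,X_2,X_3)=0$, where $v_{l0}=x_l$, $v_{l1}=\delta(x_l)$, and $v_{lj}$ is homogeneous of degree $1+j(d-3)$.

Modulo $t^3$ we take
$$X_1=x_1+x_3^{d-2}t-\binom{d-1}{2}x_2^{d-2}x_3^{d-3}t^2,\qquad X_2=x_2,\qquad X_3=x_3+x_2^{d-2}t .$$
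Since $p^2$ divides $d$, we have $X_1^d\equiv x_1^d$ modulo $t^3$. The coefficients of $t$ and of $t^2$ in $X_1X_2^{d-1}$ cancel those in $X_2X_3^{d-1}$. So $f(X)\equiv0$ modulo $t^3$.

Let $j\ge3$, and suppose that the coefficients of $1,t,\dots,t^{j-1}$ have been chosen so that $f(X)\equiv0$ modulo $t^j$. The coefficient of $t^j$ in $f(X)$ is $g+\sum_lv_{lj}f_l$, where $g$ depends only on the previous choices. It is homogeneous of degree
$$d+j(d-3)\ge4d-9>3d-5 .$$
The ring $k[x_1,x_2,x_3]/(f,f_1,f_2)$ is an Artinian complete intersection with equations of degrees $d,d-1,d-1$. So it vanishes in degrees greater than $3d-5$. Hence $g\in(f_1,f_2)S$, and we can choose $v_{lj}$ of the required degree so that the coefficient of $t^j$ vanishes. The resulting map $x_l\mapsto X_l$ is an integral of $\delta$ on $S$.

\smallskip
\noindent{\bf Step 4: the class of $\fa$.} Let $\Phi$ be either of the two integrals. Its components preserve degrees modulo $m$, so it restricts to $B$ and sends $S_{[1]}$ into $S_{[1]}[[t]]$. The series $\Phi(x_1)/x_1$ lies in $1+tK[[t]]$; let $\varepsilon$ be its inverse. For $s\in S_{[1]}$ we get $\Phi(s/x_1)=\varepsilon\,\Phi(s)/x_1\in\varepsilon\,\fa[[t]]$. This proves (1).
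\end{proof}

\begin{teo}\label{main}
The subalgebra
$$A=\bigoplus_{i=0}^{p-1}S_{[-i]}[w_1^p,w_2^p,w_3^p]\,(x_1w_1+x_2w_2+x_3w_3)^i\ \subset\ S[w_1,w_2,w_3]$$
is a normal, Cohen--Macaulay, $\Q$-Gorenstein, positively graded domain, of finite type over $k$ and of dimension $5$. Its ring of differential operators is generated by HS-derivations, and all its derivations are integrable. However, $\Der_k(A)$ is not projective, $\DD_{A/k}$ is not a flat left $A$-module, and $A$ is not Gorenstein.
\end{teo}

\begin{proof}
Since $\fa^{(-i)}=x_1^iS_{[-i]}$, this is the algebra attached to the pair $(B,\fa)$ of Proposition \ref{base}. It is graded by the total degree in $x$ and $w$. The $m$-th reflexive power of $\omega_A\simeq M_{p-1}$ is $M_{m(p-1)}$, which is invertible because $\fa^{(m)}$ is principal. The other assertions follow from Lemma \ref{structure} and Theorem \ref{general}.
\end{proof}

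\begin{nota}
The phenomenon already occurs for a local ring of dimension two, essentially of finite type over $k$. Let $\fm$ be the vertex of $B$, and localize $A$ at the prime $\fq=\fm B[w]\cap A$, which has height two. Generation by HS-derivations passes to $A_\fq$. The module $(M_1)_\fq$ is not free, because $M_1B[w]=\fa B[w]$ needs three generators at $\fm B[w]$. So $\Der_k(A_\fq)$ is not free.
\end{nota}

\section{Generation at the level of symbols}

The map $\vartheta$ is surjective exactly when every operator of order $\le i$ is a linear combination of products of components of HS-derivations whose indices add up to at most $i$. The next theorem shows that this control on orders is enough to force projectivity. The operators used in its proof are the iterated Cartier operators.

\begin{teo}\label{graded}
Let $R$ be a normal $\Q$-Gorenstein domain of finite type over $k$. Then $\vartheta:\Gamma_R\IDer_k(R)\to\gr\DD_{R/k}$ is surjective if and only if $R$ is HS-smooth.
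\end{teo}

\begin{proof}
One implication is Theorem \ref{narvaez}. Assume that $\vartheta$ is surjective. In degree one this gives $\IDer_k(R)=\Der_k(R)$; call this module $T$. We fix a maximal ideal $\fm$ and prove that $T_\fm$ is free.

Let $F$ be the fraction field of $R$ and $N=\dim R$. We identify $\gr\DD_{F/k}$ with $\Gamma_F\Der_k(F)$ by Theorem \ref{narvaez}. Choose a valuation ring $V$ of $F$ dominating $R_\fm$. The finitely generated $V$-module $VT\subset\Der_k(F)$ is free, and by Nakayama's lemma it has a basis $\delta_1,\dots,\delta_N$ contained in $T$. Put $\tau=\delta_1\wedge\dots\wedge\delta_N$. The reflexive hull of $\bigwedge^NT$ is $\fl\tau$ for a divisorial ideal $\fl\supset R$. We claim that
\begin{equation}\label{claim}
\fl^{(q-1)}\subset V\qquad\text{for every power $q$ of $p$.}
\end{equation}

For a basis $\xi=(\xi_1,\dots,\xi_N)$ of $\Der_k(F)$, put $\pi(\xi)=\gamma_{q-1}(\xi_1)\cdots\gamma_{q-1}(\xi_N)$. A change of basis multiplies $\pi(\xi)$ by the $(q-1)$-th power of its determinant. This is clear for diagonal matrices. For elementary matrices it follows from
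$$\gamma_j(\xi_i)\gamma_{q-1}(\xi_i)=\binom{q-1+j}{j}\gamma_{q-1+j}(\xi_i)=0,\qquad0<j<q .$$

Let $y=(y_1,\dots,y_N)$ be a separating transcendence basis of $F$, and let $C_y$ be the divided partial derivative of multi-index $(q-1,\dots,q-1)$ with respect to $y$. The monomials $y^\alpha$ with $0\le\alpha_i<q$ form a basis of $F$ over $F^q$, and $C_y$ extracts the coefficient of $(y_1\cdots y_N)^{q-1}$. By counting dimensions, every element of $\Hom_{F^q}(F,F^q)$ has the form $b\mapsto C_y(gb)$ for a unique $g\in F$. This is a differential operator of order $\le N(q-1)$, and its symbol of that order is $g\,\pi(\partial/\partial y)$.

Now take $s\in\fl^{(q-1)}$. By the last two paragraphs there is a unique $P\in\Hom_{F^q}(F,F^q)$ with symbol $s\,\pi(\delta)$. For any choice of $y$ it is given by $P(b)=C_y(gb)$, where
$$g\,\Big(\frac{\partial}{\partial y_1}\wedge\dots\wedge\frac{\partial}{\partial y_N}\Big)^{\otimes(q-1)}=s\,\tau^{\otimes(q-1)}.$$
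Let $\fp\subset R$ have height one. Since $k$ is perfect, $R$ is smooth at $\fp$, and we can choose $y$ to be \'etale coordinates there. Then $C_y$ preserves $R_\fp$. The exterior product of the $\partial/\partial y_i$ generates $\fl_\fp\tau$, so $g\in R_\fp$. Thus $P$ preserves every $R_\fp$, and $P\in\DD_{R/k}$.

Since $\vartheta$ is surjective, the symbol $s\,\pi(\delta)$ lies in the $R$-algebra generated by the divided powers of elements of $T$. This algebra is contained in
$$\bigoplus_{\alpha\in\N^N}V\,\gamma_{\alpha_1}(\delta_1)\cdots\gamma_{\alpha_N}(\delta_N).$$
Hence $s\in V$, which proves \eqref{claim}.

As $R$ is $\Q$-Gorenstein, we have $\fl^{(e)}R_\fm=hR_\fm$ for some $e\ge1$ and $h\in F$. Because $R\subset\fl$, the ideals $\fl^{(j)}$ increase with $j$. So $h^{-1}\in R_\fm$, and $h\in V$ by \eqref{claim} with $q>e$. Since $V$ dominates $R_\fm$, the element $h^{-1}$ is a unit of $R_\fm$. Therefore $\fl R_\fm=R_\fm$.

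This says that the map $R_\fm^N\to T_\fm$ given by the $\delta_i$ is an isomorphism in codimension one. Both modules are reflexive, so it is an isomorphism.
\end{proof}

\begin{cor}
For the algebra $A$ of Theorem \ref{main}, we have $\HH_{A/k}=\DD_{A/k}$, but the map of Poisson algebras $\vartheta:\Gamma_A\IDer_k(A)\to\gr\DD_{A/k}$ is not surjective.
\end{cor}

\begin{proof}
The algebra $A$ is normal and $\Q$-Gorenstein, and it is not HS-smooth.
\end{proof}

This completes the proof of the theorem stated in the introduction.

\begin{nota}
An algebra produced by Theorem \ref{general} is Gorenstein only if $\fa$ is invertible, and then it is HS-smooth by \eqref{der}. We do not know whether every normal Gorenstein algebra with $\HH_{A/k}=\DD_{A/k}$ is HS-smooth.
\end{nota}

\end{document}
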